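\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Random concave functions by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimums of random hyperplanes provide natural probability distributions on
concave functions. Baxendale and Wong showed that on the unit simplex the
rescaled minimum of i.i.d.\ hyperplanes has a weak limit, which is generated by
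a Poisson point process, and that related limits exist for soft minimums. We give
a short proof of these theorems under the original assumption. The sample is
obtained from the limiting Poisson process by adding and deleting points, and a
single first moment bound shows that these points lie far from the origin. No
compactness argument or convergence theory of point processes is needed. For the
hard minimum the proof yields convergence in total variation on compact subsets of
the open simplex.
\end{abstract}

\section{Introduction}

\subsection{Motivations}
Probability measures on spaces of concave functions are needed as priors in
shape-constrained statistics and in the construction of universal portfolios.
With such applications in view, Baxendale and Wong \cite{BW22} studied the minimum
of $K$ i.i.d.\ positive affine functions on the unit simplex. Their main theorem
\cite[Theorem 3.5]{BW22} states that, after rescaling, this minimum converges weakly
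as $K\to\infty$ to a positive random concave function. They identified the limit as
the lower envelope of a Poisson process of hyperplanes. They also found the
diagonal limits, in which the minimum is replaced by a soft minimum whose parameter
grows with $K$.\footnote{Numbered statements of \cite{BW22} refer to the arXiv
version.} Our purpose is to give a simpler proof of these results.

\subsubsection{Earlier proofs}
In \cite{BW22} the finite dimensional distributions are shown to converge, and
tightness is derived from a compactness theorem and an a priori bound for concave
functions. Prokhorov's theorem then produces a limit, which is afterwards matched
with the Poisson model through its tail probabilities. The diagonal limits require a
second development. It involves weak convergence of point processes, estimates for
the spacings of order statistics, Skorohod's representation and another tightness
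argument. It is noted in \cite[Section 5.2]{BW22} that point process convergence
offers an alternative route to the main theorem. That route is standard in extreme
value theory \cite{R87}, and is followed for convex hulls in \cite{KMTT19}.

\subsubsection{Couplings of point processes}
We use instead two classical devices. The first realizes Poisson processes of
different intensities as the points of one homogeneous process lying below different
graphs. The closest use of it that we know is by Godland, Kabluchko and Th\"ale
\cite{GKT22}, who compare convex hulls of Poisson processes in this way; see also
\cite{PT15}. The second, de-Poissonization, turns a Poisson sample into one of fixed
size by adding or deleting points \cite{P03}. The strong approximation of sample
extremes by Poisson processes is treated systematically by Reiss \cite{R93}, and
coupling is proposed as a general method for univariate extremes in \cite{BDV19}.
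Neither device is new, and the limiting objects below are those of \cite{BW22}. Our
contribution is to show that one estimate for the combined coupling replaces all the
steps listed above.

\subsection{Summary of the paper}
Section \ref{sec:model} describes the model. In Section \ref{sec:hardmin} we prove
the main theorem. We start from the Poisson process $N$ and build from it a set $N_K$
with the law of the rescaled sample, in such a way that
\[
\E\sum_{x\in N_K\sd N}e^{-b(x_1+\cdots+x_n)}\longrightarrow0\quad\text{for every }b>0,
\]
where $\sd$ denotes the symmetric difference. On a compact subset of the open simplex
only points near the origin affect the minimum, so the two envelopes are
\emph{equal} there with probability tending to one. In Section \ref{sec:diagonal} we
obtain all the diagonal limits from the same estimate and the triangle inequality in
$\ell^q$. No result of \cite{BW22} is used in the proofs.

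\section{Hyperplanes on the simplex}\label{sec:model}

\subsection{Preliminaries}
Fix $n\ge2$ and put $\R^n_+=(0,\infty)^n$. For $x\in\R^n_+$ let
$|x|=x_1+\cdots+x_n$, and define
\[
B_L=\{x\in\R^n_+:|x|\le L\},\qquad \Delta_n=\{p\in\R^n_+:|p|=1\}.
\]
The compact sets $\Delta_{n,j}=\{p\in\Delta_n:\min_ip_i\ge1/j\}$, $j\ge n$, exhaust
$\Delta_n$, and
\begin{equation}\label{eq:comparable}
|x|/j\le\langle p,x\rangle\le|x|,\qquad p\in\Delta_{n,j},\ x\in\R^n_+.
\end{equation}

Let $\widetilde{\mathcal C}$ be the space of real-valued concave functions on
$\Delta_n$, with the metric of local uniform convergence
\[
d(\varphi,\psi)=\sum_{j\ge n}2^{-j}\Big(1\wedge\sup_{\Delta_{n,j}}|\varphi-\psi|\Big).
\]
It is separable, and its Borel $\sigma$-algebra is generated by the evaluation maps.
Let $\mathcal C$ be the set of non-negative continuous concave functions on the closed
simplex $\overline\Delta_n$, viewed by restriction as a subspace of
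$\widetilde{\mathcal C}$. Let $\mathcal C_+\subset\mathcal C$ consist of the functions
that are positive on $\Delta_n$. If random functions defined on one probability space
converge in probability uniformly on each $\Delta_{n,j}$, then they converge in
probability for $d$, and so their laws converge weakly.

We use the following textbook facts about a Poisson process whose intensity has a
density $g$ (see \cite{K93}). The number of points in a Borel set $A$ is Poisson with
mean $\int_Ag$. For $f\ge0$, the sum of $f$ over the points has mean $\int fg$
(Campbell's formula). If $0<\int g<\infty$, then, given their number, the points listed
in random order are i.i.d.\ with density $g/\int g$. Finally, let $g$ be integrable on
bounded subsets of $\R^n_+$, and let $\Pi$ be a Poisson process of unit intensity on
$\R^n_+\times(0,\infty)$. By the mapping theorem,
\begin{equation}\label{eq:graph}
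\Pi[g]:=\{x:(x,u)\in\Pi\text{ for some }u\le g(x)\}
\end{equation}
is a Poisson process with intensity $g$.

\subsection{The probabilistic model}
Let $X_1,X_2,\ldots$ be i.i.d.\ random vectors in $\R^n_+$, and consider the
hyperplanes $\ell_k(p)=\langle p,X_k\rangle$. Throughout the paper we impose the
following condition, which is \cite[Assumption 3.1]{BW22}.

\begin{assumption}\label{ass}
The vector $X_1$ has a density $\rho$. There are $\alpha\in\R$ and a measurable
function $h:\R^n_+\to[0,\infty)$, with $\int h\in(0,\infty]$, such that
\[
\lim_{\kappa\to0^+}\kappa^{-\alpha}\rho(\kappa x)=h(x),\qquad x\in\R^n_+,
\]
and the convergence is uniform for $x\in\Delta_n$.
\end{assumption}

We write $\beta=n+\alpha$ and $dm=h\,dx$. It is shown in Lemma \ref{lem:density} that
$\beta>0$. Set
\[
s_K=K^{1/\beta},\qquad h_K(x)=s_K^{\alpha}\,\rho(x/s_K).
\]
Then $s_KX_1$ has density $h_K/K$. In particular $\int h_K=K$.

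\section{The hardmin limit}\label{sec:hardmin}

\subsection{Main result}
The following theorem contains the weak limit theorem \cite[Theorem 3.5]{BW22} together
with the Poisson representation of its limit.

\begin{theorem}\label{thm:main}
Let $N$ be a Poisson process on $\R^n_+$ with intensity measure $m$, and define
\[
\Psi_K=s_K\min\{\ell_1,\ldots,\ell_K\},\qquad
\Psi(p)=\inf_{x\in N}\langle p,x\rangle,\quad p\in\overline\Delta_n.
\]
Then $\Psi\in\mathcal C_+$ almost surely, and the law of $\Psi_K$ converges weakly on
$\mathcal C$ to the law $\mu$ of $\Psi$. Moreover, there is a coupling of these random
functions under which
\begin{equation}\label{eq:equal}
\lim_{K\to\infty}\PP(\Psi_K=\Psi\text{ on }\Delta_{n,j})=1\quad\text{for every }j\ge n.
\end{equation}
\end{theorem}

\subsection{Coupling the sample with its limit}
We first compare the intensities $h_K$ and $h$.

\begin{lemma}\label{lem:density}
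We have $\beta>0$ and $m(B_L)=m(B_1)L^\beta$, where $0<m(B_1)<\infty$. For every $b>0$,
\[
\int e^{-b|x|}h(x)\,dx<\infty\quad\text{and}\quad
\lim_{K\to\infty}\int e^{-b|x|}|h_K(x)-h(x)|\,dx=0.
\]
\end{lemma}

\begin{proof}
By Assumption \ref{ass}, $h(tx)=t^\alpha h(x)$ for $t>0$, and
\[
\eta(r):=\sup_{0<\kappa\le r,\ \theta\in\Delta_n}
|\kappa^{-\alpha}\rho(\kappa\theta)-h(\theta)|\longrightarrow0\quad\text{as }r\to0^+.
\]
Write $x=t\theta$ with $\theta\in\Delta_n$, so that $dx=t^{n-1}dt\,d\theta$ for a finite
measure $d\theta$. Then
\[
1\ge\int_{B_r}\rho\,dx\ge\int_0^rt^{\beta-1}dt\cdot\int_{\Delta_n}(h(\theta)-\eta(r))^+d\theta.
\]
Since $\int h>0$, both factors are positive for small $r$, and hence both are finite.
Thus $\beta>0$ and $0<\int_{\Delta_n}h\,d\theta<\infty$. Integrating in the same
coordinates gives the formula for $m(B_L)$, and shows that $e^{-b|x|}h(x)$ and
$e^{-b|x|}|x|^\alpha$ are integrable.

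Taking $\kappa=|x|/s_K$ and $\theta=x/|x|$ in the definition of $\eta$, we get
$|h_K(x)-h(x)|\le\eta(r)|x|^\alpha$ for $|x|\le rs_K$. For the other $x$ we use
$|h_K-h|\le h+h_K$ and $\int h_K=K$. Therefore
\[
\int e^{-b|x|}|h_K-h|\,dx\le\eta(r)\int e^{-b|x|}|x|^\alpha dx
+\int_{|x|>rs_K}e^{-b|x|}h\,dx+Ke^{-brK^{1/\beta}}.
\]
Now let $K\to\infty$ and then $r\to0^+$.
\end{proof}

For a countable set $S\subset\R^n_+$ and $b>0$, put $W_b(S)=\sum_{x\in S}e^{-b|x|}$.

\begin{lemma}\label{lem:coupling}
On one probability space there are a Poisson process $N$ with intensity measure $m$ and
random sets $N_K$, each distributed as $\{s_KX_1,\ldots,s_KX_K\}$, such that
\[
\lim_{K\to\infty}\E\,W_b(N_K\sd N)=0\quad\text{for every }b>0.
\]
\end{lemma}

\begin{proof}
In the notation of \eqref{eq:graph}, let $N=\Pi[h]$ and $N_K'=\Pi[h_K]$. The number $M$
of points of $N_K'$ is Poisson with mean $K$. List these points in random order as
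$Y_1,\ldots,Y_M$, and continue the list with fresh independent points of density
$h_K/K$. Given $M$, the sequence $(Y_k)_{k\ge1}$ is i.i.d.\ with density $h_K/K$. So it
is independent of $M$, and $N_K=\{Y_1,\ldots,Y_K\}$ has the required law.

Every point of $N_K'\sd N$ comes from a point of $\Pi$ between the graphs of $h_K$ and
$h$. The set $N_K\sd N_K'$ consists of the $|M-K|$ points $Y_k$ with
$M\wedge K<k\le M\vee K$, and $\E|M-K|\le\sqrt K$. Hence, for measurable $f\ge0$,
\begin{equation}\label{eq:moment}
\E\sum_{x\in N_K\sd N}f(x)\le\int f\,|h_K-h|\,dx+\frac1{\sqrt K}\int f\,h_K\,dx.
\end{equation}
For $f(x)=e^{-b|x|}$ the right hand side tends to zero by Lemma \ref{lem:density}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $N$ and $N_K$ from Lemma \ref{lem:coupling}, and realize $\Psi_K$ as
$\Psi_K(p)=\min_{x\in N_K}\langle p,x\rangle$. By Lemma \ref{lem:density}, almost surely
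$N$ is non-empty and has finitely many points in each $B_L$.

Being an infimum of positive linear functions, $\Psi$ is non-negative, concave and upper
semicontinuous. If $q\to p$ in $\overline\Delta_n$ and $0<\epsilon<1$, then eventually
$q_i\ge(1-\epsilon)p_i$ for all $i$, so that $\Psi(q)\ge(1-\epsilon)\Psi(p)$. Thus
$\Psi$ is continuous, and $\Psi\in\mathcal C$.

Fix $j\ge n$ and let $p\in\Delta_{n,j}$. By \eqref{eq:comparable}, we have
$\langle p,x\rangle\le L/j$ for $x\in B_{L/j}$, while $\langle p,x\rangle>L/j$ for
$x\notin B_L$. So for any set $S\subset\R^n_+$ that meets $B_{L/j}$,
\begin{equation}\label{eq:local}
\inf_{x\in S}\langle p,x\rangle=\inf_{x\in S\cap B_L}\langle p,x\rangle,
\qquad p\in\Delta_{n,j}.
\end{equation}
With $S=N$ and $L$ large, this shows that on $\Delta_{n,j}$ the function $\Psi$ is a
minimum of finitely many positive linear functions. Hence $\Psi\in\mathcal C_+$.

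By \eqref{eq:local} again, $\Psi_K=\Psi$ on $\Delta_{n,j}$ whenever $N$ meets $B_{L/j}$
and $N_K\cap B_L=N\cap B_L$. If the second condition fails, then
$W_1(N_K\sd N)\ge e^{-L}$. Markov's inequality gives
\begin{equation}\label{eq:tv}
\PP(\Psi_K\not\equiv\Psi\text{ on }\Delta_{n,j})
\le e^{-m(B_1)(L/j)^\beta}+e^L\,\E\,W_1(N_K\sd N).
\end{equation}
Letting $K\to\infty$ and then $L\to\infty$ proves \eqref{eq:equal}, and the weak
convergence follows. \qed

\begin{remark}
By \eqref{eq:equal}, the restriction of $\Psi_K$ to a compact subset of $\Delta_n$
converges in total variation. So any measurable functional of this restriction, such as
the number of affine pieces, converges in law without a continuity argument. The last
term of \eqref{eq:tv} may be replaced by the right hand side of \eqref{eq:moment} with
$f=1_{B_L}$, which gives an explicit error bound.
\end{remark}

\subsection{Tail probabilities}
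The descriptions of $\mu$ in \cite[Section 3]{BW22} can now be read off. For
$p\in\Delta_n$ and $a\ge0$, let $R(p,a)=\{x\in\R^n_+:\langle p,x\rangle<a\}$.

\begin{corollary}
For any $D\subset\Delta_n$ and any function $\psi:D\to[0,\infty)$,
\begin{equation}\label{eq:tail}
\PP(\Psi\ge\psi\text{ on }D)=\exp\Big(-m\Big(\bigcup_{p\in D}R(p,\psi(p))\Big)\Big).
\end{equation}
If $D$ is finite, then $\PP(\Psi_K\ge\psi\text{ on }D)$ converges to this value. For each
$p\in\Delta_n$, the random variable $\Psi(p)^\beta$ is exponential with rate $m(R(p,1))$.
\end{corollary}

\begin{proof}
The event in \eqref{eq:tail} says exactly that $N$ misses the open set
$\bigcup_{p\in D}R(p,\psi(p))$. The second assertion follows from \eqref{eq:equal}, and
the third from $m(R(p,a))=a^\beta m(R(p,1))$.
\end{proof}

Taking $D=\Delta_n$ and $\psi\in\mathcal C$ in \eqref{eq:tail} gives the tail probability
$\mu\{\omega:\omega\ge\psi\}$, and finite sets $D$ give the finite dimensional
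distributions of $\mu$.

\section{The softmin limits}\label{sec:diagonal}

\subsection{Main result}
For $0<\lambda<\infty$, the softmin of $v_1,\ldots,v_K\in\R$ is
\[
\mathsf m_\lambda(v_1,\ldots,v_K)=-\frac1\lambda\log\Big(\frac1K\sum_{k=1}^Ke^{-\lambda v_k}\Big).
\]
When $\lambda$ is fixed, $\mathsf m_\lambda(\ell_1,\ldots,\ell_K)$ has a deterministic
limit by the strong law of large numbers \cite[Section 2.3]{BW22}, and we have nothing to
add to that argument. Here we let $\lambda=\lambda_K$ grow at least as fast as $s_K$.

Let $S\subset\R^n_+$ be a non-empty countable set with $W_b(S)<\infty$ for all $b>0$. For
$p\in\Delta_n$ define
\[
F^S_c(p)=-\frac1c\log\sum_{x\in S}e^{-c\langle p,x\rangle}\quad(0<c<\infty),
\qquad F^S_\infty(p)=\inf_{x\in S}\langle p,x\rangle.
\]
These functions are finite by \eqref{eq:comparable} and concave (by H\"older's inequality
when $c<\infty$). By Lemma \ref{lem:density} and Campbell's formula, we may almost surely
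take $S=N$. Note that $F^N_\infty=\Psi$ on $\Delta_n$.

\begin{theorem}\label{thm:diagonal}
Let $\lambda_K\in(0,\infty)$ and suppose that $c_K:=\lambda_K/s_K\to c\in(0,\infty]$. Then
\[
\widehat\Psi_K:=s_K\,\mathsf m_{\lambda_K}(\ell_1,\ldots,\ell_K)-\frac{\log K}{c_K}
\]
converges weakly in $\widetilde{\mathcal C}$ to $F^N_c$. In particular, if
$\lambda_K/(s_K\log K)\to\gamma\in(0,\infty]$, then
$s_K\,\mathsf m_{\lambda_K}(\ell_1,\ldots,\ell_K)$ converges weakly in $\mathcal C$ to
$\Psi+1/\gamma$, where $1/\infty=0$.
\end{theorem}

\begin{remark}
The cases $c=\infty$ and $c<\infty$ are Theorems 5.1 and 5.2 of \cite{BW22}, with two
small adjustments. The shift in Theorem 5.1(ii) there is printed as $\gamma$ in our
notation; it should be $1/\gamma$, the limit of the centering term. Also, we define
$\widetilde{\mathcal C}$ on the open simplex because for $c<\infty$ the limit can tend to
$-\infty$ at the boundary, as shown in \cite[Section 5.4]{BW22}.
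\end{remark}

\subsection{Proof of Theorem \ref{thm:diagonal}}
By the definition of the softmin, $\widehat\Psi_K$ has the law of $F^{N_K}_{c_K}$, where
$N_K$ is as in Lemma \ref{lem:coupling}. Fix $j\ge n$ and let $a=\inf_Kc_K\in(0,\infty)$.
On the compact space $Q=[a,\infty]\times\Delta_{n,j}$ consider
\[
G^S(t,p):=e^{-aF^S_t(p)}=\Big\|\big(e^{-a\langle p,x\rangle}\big)_{x\in S}\Big\|_{\ell^{t/a}}.
\]
For $1\le q\le\infty$ the $\ell^q$ norm satisfies the triangle inequality and is at most
the $\ell^1$ norm. Extending the families by zero to $S\cup S'$ and using
\eqref{eq:comparable}, we obtain
\begin{equation}\label{eq:lipschitz}
\sup_Q|G^S-G^{S'}|\le W_{a/j}(S\sd S').
\end{equation}

If $S$ is finite then $G^S$ is continuous on $Q$; at $t=\infty$ this follows from
$0\le F^S_\infty-F^S_t\le t^{-1}\log\#S$. By \eqref{eq:lipschitz}, $G^N$ is the uniform
limit of $G^{N\cap B_L}$ as $L\to\infty$. So almost surely $G^N$ is continuous on $Q$.
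Since it is positive and $Q$ is compact, it is also bounded away from zero.

Applying \eqref{eq:lipschitz} once more, with suprema over $p\in\Delta_{n,j}$, we have
\[
\sup_p|G^{N_K}(c_K,p)-G^N(c,p)|\le W_{a/j}(N_K\sd N)+\sup_p|G^N(c_K,p)-G^N(c,p)|.
\]
The first term tends to zero in probability by Lemma \ref{lem:coupling}, and the second
tends to zero almost surely by uniform continuity. As $G^N$ is bounded away from zero, we
may take logarithms. Thus $F^{N_K}_{c_K}\to F^N_c$ in probability, uniformly on
$\Delta_{n,j}$, and the first assertion follows.

In the setting of the second assertion, $c_K\to\infty$ and $(\log K)/c_K\to1/\gamma$. Hence
$F^{N_K}_{c_K}+(\log K)/c_K\to\Psi+1/\gamma$ in probability for the metric $d$. All these
functions belong to $\mathcal C$, so their laws converge weakly on $\mathcal C$. \qed

\end{document}
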